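\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Heat kernel asymptotics: a short proof]
{A short proof of the heat kernel asymptotics\\ for conditioned random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be a centered random walk whose increments have a moment of order $2+\delta$, and let $\tau_x$ be the first time $k\geq 1$ at which $x+S_k$ is negative. Grama and Xiao approximated $\P(\tau_x>n)$ and $\P(x+S_n\leq u,\tau_x>n)$ by means of the Dirichlet heat kernel, with a rate of convergence, uniformly in $x\in\R$. We give a short proof of their theorems, which also yields a smaller remainder. It consists in evaluating an odd solution of the heat equation along the walk stopped at $\tau_x$. No coupling with Brownian motion, Fourier inversion or local limit theorem is used.
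\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preliminaries and notation}
Let $X_1,X_2,\ldots$ be independent copies of a real random variable on a probability space $(\Omega,\mathcal F,\P)$. We suppose throughout that, for some $\delta>0$,
\begin{equation}\label{moment}
\E X_1=0,\qquad \E X_1^2=\sigma^2>0,\qquad \E|X_1|^{2+\delta}<\infty .
\end{equation}
Put $S_0=0$, $S_n=X_1+\dots+X_n$ and
\[
\tau_x=\inf\{k\geq 1: x+S_k<0\},\qquad x\in\R .
\]
A centered non-degenerate walk oscillates, so $\tau_x$ is almost surely finite. The subject of this paper is the pair of probabilities
\begin{equation}\label{objects}
\P(\tau_x>n)\qquad\text{and}\qquad
\P\Big(\frac{x+S_n}{\sigma\sqrt n}\leq u,\ \tau_x>n\Big).
\end{equation}

For a fixed starting point their behavior is classical; see Feller \cite{Fel}, Iglehart \cite{Igl} and Bolthausen \cite{Bol}. The range $x=o(\sqrt n)$ was treated by Doney \cite{Don12}. The bounds of Nagaev \cite{Nag} and the expansions of Siegmund and Yuh \cite{SY} are suited to $x$ of order $\sqrt n$. Grama and Xiao \cite{GX} found a single approximation, with a rate, that is valid for every real $x$. Their proof follows the scheme of Denisov and Wachtel \cite{DW}: the walk is run until it is far from the origin, and is then coupled with a Brownian motion by Sakhanenko's theorem \cite{Sak}. The Fuk--Nagaev inequality controls the first stage.

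A second approach is due to Denisov, Tarasov and Wachtel, for $x=0$ in \cite{DTW24} and for $x\geq 0$ in \cite{DTW26}. Assuming a third moment, they obtain the rate $n^{-1/2}$, which is better than the one in \cite{GX} and the one below. They combine a generalized reflection principle with Fourier estimates, local bounds for the killed walk and pointwise bounds for $\P(\tau_x=k)$.

Our purpose is to prove the theorems of \cite{GX}, for all $\delta>0$ and all $x\in\R$, by a much shorter argument. About the killed walk we need only two moments of the overshoot and a bound for $\E(\tau_x\wedge n)$. These are proved in Section~\ref{sec-tech}, in a few lines each.

The results involve the harmonic function
\[
V(x)=-\E S_{\tau_x},\qquad x\in\R,
\]
whose finiteness is part of Lemma \ref{lem-over}. We write $\E(Y;A)=\E(Y\one_A)$, $a\wedge b=\min\{a,b\}$ and $a^+=\max\{a,0\}$, and $|I|$ is the length of an interval $I$. The standard normal density and distribution function are $\phi$ and $\Phi$. The letter $c$ stands for positive constants which depend only on $\delta$ and the law of $X_1$, and may change from line to line. Finally,
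\[
\beta=\delta\wedge 1,\qquad \rho=\frac{\beta}{2(1+\beta)}\in\Big(0,\frac14\Big].
\]

\subsection{Heat kernel asymptotic for the persistence probability}
As in \cite{GX}, let
\[
H(x)=2\Phi(x)-1,\qquad L(x)=\frac{H(x)}{x},\qquad L(0)=\frac{2}{\sqrt{2\pi}} .
\]
The function $L$ is continuous and positive, and $|x|L(x)\to1$ as $|x|\to\infty$. Hence
\begin{equation}\label{L-size}
\frac{c^{-1}}{1+|x|}\leq L(x)\leq \frac{c}{1+|x|},\qquad x\in\R .
\end{equation}
The remainder in both of our theorems is
\[
R_n(x)=V(x)L\Big(\frac{x}{\sigma\sqrt n}\Big)\,n^{-\rho}+\one_{\{x<0\}}\,n^{-(1+\delta)/4}.
\]

\begin{theorem}\label{th-tau}
Assume \eqref{moment}. There is a constant $c>0$ such that, for all $n\geq1$ and $x\in\R$,
\[
\left|\P(\tau_x>n)-\frac{V(x)L\big(\frac{x}{\sigma\sqrt n}\big)}{\sigma\sqrt n}\right|\leq c\,\frac{R_n(x)}{\sqrt n}.
\]
\end{theorem}

This contains Theorems 1.1 and 1.3 of \cite{GX}. There, $R_n(x)$ is replaced by
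\begin{equation}\label{GX-rem}
n^{-\delta/4}+V(x)L\Big(\frac{x}{\sigma\sqrt n}\Big)\,n^{-r}\log n,
\end{equation}
with $r=\frac{\delta}{4(3+\delta)}$ in general and $r=\frac14$ when $\delta\geq1$. In both cases $r\leq\rho$, so $R_n(x)$ is at most a constant times \eqref{GX-rem} for $n\geq2$. The same is true for $n=1$, because $V(x)L(x/\sigma)$ is bounded, by \eqref{L-size} and Lemma \ref{lem-over}.

\subsection{A conditioned heat kernel limit theorem}
The Dirichlet heat kernel of the half-line and its normalized form are
\[
\psi(x,y)=\phi(x-y)-\phi(x+y),\qquad \ell_H(x,y)=\frac{\psi(x,y)}{H(x)},
\]
where $\ell_H(0,y)=ye^{-y^2/2}$ by continuity. For each $x$ one has $\int_0^\infty\ell_H(x,y)\,dy=1$.

\begin{theorem}\label{th-joint}
Assume \eqref{moment}. There is a constant $c>0$ such that, for all $n\geq1$, $x\in\R$ and $u\in[0,\infty]$,
\[
\left|\P\Big(\frac{x+S_n}{\sigma\sqrt n}\leq u,\ \tau_x>n\Big)
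-\frac{V(x)L\big(\frac{x}{\sigma\sqrt n}\big)}{\sigma\sqrt n}
\int_0^u\ell_H\Big(\frac{x}{\sigma\sqrt n},y\Big)dy\right|
\leq c\,\frac{R_n(x)}{\sqrt n}.
\]
\end{theorem}

By the comparison with \eqref{GX-rem}, this contains Theorem 1.4 of \cite{GX}. Theorem \ref{th-tau} is the case $u=\infty$, so only one proof is needed.

Here is the idea. The Brownian analogue of \eqref{objects} is an odd solution $g(t,z)$ of the heat equation, so $g(t,z)=zG(t,z)$ with $G$ smooth. With time running backwards, $g$ is almost a martingale along the walk. At the exit time it does not vanish, but is close to $(x+S_{\tau_x})G(n,x)$. Optional stopping therefore gives the main term
\[
xG(n,x)-\E(x+S_{\tau_x})\,G(n,x)=V(x)G(n,x),
\]
for small and large $x\geq 0$ alike.

The devices we use have earlier sources. The one-step Taylor estimate is Lindeberg's \cite{Lin}. Applying it to solutions of the heat equation in boundary problems goes back at least to Khinchin's book \cite{Khi}, and Keener \cite{Kee} used it to derive overshoot corrections to Brownian approximations. The use of an odd test function is a form of the reflection argument of \cite{DTW24,DTW26}, which is the closest earlier work. There the test function is propagated by the walk itself; here it is propagated by the Gaussian semigroup, which keeps it odd and smooth. The step that shortens the proof is the pathwise inequality \eqref{key}, which bounds the whole boundary term at once.

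\section{Preliminary statements}

Dividing $X_i$ and $x$ by $\sigma$ leaves the exit time unchanged and divides $V$ by $\sigma$. We therefore assume from now on that $\sigma=1$.

\subsection{Properties of the heat kernel}
Fix $b\in[0,\infty]$; no constant below depends on $b$. Let $N$ be a standard normal variable independent of the walk, and let $f=\one_{[0,b]}-\one_{[-b,0)}$. For $t>0$ and $z\in\R$ define
\begin{equation}\label{def-g}
g(t,z)=\E f(z+\sqrt t\,N)=\int_0^{b/\sqrt t}\psi\Big(\frac{z}{\sqrt t},y\Big)dy,
\qquad G(t,z)=\frac{g(t,z)}{z}.
\end{equation}
The function $g$ is smooth, is odd in $z$, and satisfies $\partial_tg=\frac12\partial_z^2g$. Thus $G$ extends smoothly to $z=0$, through $G(t,z)=\int_0^1(\partial_zg)(t,\theta z)\,d\theta$.

\begin{lemma}\label{lem-heat}
For all $t>0$ and $z\in\R$,
\begin{equation}\label{G-bounds}
|G(t,z)|\leq\frac{c}{\sqrt t+|z|},\qquad
|\partial_tG(t,z)|\leq\frac{c}{t(\sqrt t+|z|)},\qquad
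|\partial_zG(t,z)|\leq\frac ct,
\end{equation}
and
\begin{equation}\label{one-step}
|\E g(t,z+X_1)-g(t+1,z)|\leq c\,t^{-1-\beta/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|f|\leq1$, differentiating the Gaussian density gives $|\partial_z^jg|\leq ct^{-j/2}$ for $0\leq j\leq3$. An odd function $v$ with $|v|\leq A$ and $|v'|\leq A/\sqrt t$ satisfies $|v(z)/z|\leq2A/(\sqrt t+|z|)$. Taking $v=g(t,\cdot)$ and $v=\partial_z^2g(t,\cdot)=2\partial_tg(t,\cdot)$ proves the first two bounds in \eqref{G-bounds}. The third follows from the integral formula for $G$.

The function $y\mapsto g(t,z+y)$ differs from its Taylor polynomial of degree two by at most $c\min\{y^2t^{-1},|y|^3t^{-3/2}\}\leq c|y|^{2+\beta}t^{-1-\beta/2}$. This polynomial has the same expectation at $y=X_1$ and at $y=N$. As $g(t+1,z)=\E g(t,z+N)$, we get \eqref{one-step}.
\end{proof}

In particular, for $s,t\geq n/2$ and $z,z'\in\R$,
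\begin{equation}\label{G-lip}
|G(s,z)-G(t,z')|\leq\frac{c}{\sqrt n}\Big(\frac{|s-t|}{n}+\frac{|z-z'|}{\sqrt n}\Big).
\end{equation}

\subsection{Technical results}\label{sec-tech}
We rely on four standard facts.
\begin{enumerate}
\item[(F1)] Let $U$ be the renewal measure, including the atom at $0$, of i.i.d.\ non-negative variables that are not almost surely zero. Then $U(I)\leq c(1+|I|)$ for every interval $I$, with $c$ depending on their law \cite[Chapter XI]{Fel}.
\item[(F2)] Duality: $U^+=\sum_{k\geq0}\P(S_k\in\cdot\,,\tau_0>k)$ is the renewal measure of the weak ascending ladder heights \cite[Section XII.2]{Fel}.
\item[(F3)] Harris' inequality: two square integrable, coordinatewise non-decreasing functions of independent real random variables have non-negative covariance \cite{EPW}.
\item[(F4)] The Kolmogorov--Rogozin inequality: $\P(S_k\in I)\leq c(1+|I|)/\sqrt k$ for every $k\geq1$ and every interval $I$ \cite{Rog}.
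\end{enumerate}

Let $W_x=|x+S_{\tau_x}|$ be the overshoot. The next lemma is classical in substance (compare \cite{Lor,Don80}), and we include the proof.

\begin{lemma}\label{lem-over}
For all $x\geq0$,
\begin{equation}\label{over}
\E W_x^{\beta}\leq c,\qquad \E W_x^{1+\beta}\leq c(1+x),\qquad c^{-1}(1+x)\leq V(x)\leq c(1+x).
\end{equation}
For all $x\in\R$,
\begin{equation}\label{harm}
V(x)=\E\big(V(x+X_1);\,x+X_1\geq0\big).
\end{equation}
In particular, $0\leq V(x)\leq c$ for $x<0$.
\end{lemma}

\begin{proof}
Let $\chi=-S_{\tau_0}>0$. Decomposing according to the position just before $\tau_0$ and using (F2) and (F1), we find
\[
\E\chi^{1+\beta}=\int\E\big(|y+X_1|^{1+\beta};\,y+X_1<0\big)\,U^+(dy)
\leq c\,\E\big(|X_1|^{1+\beta}(1+|X_1|)\big)<\infty .
\]
The strict descending ladder heights are independent copies of $\chi$; let $U^-$ be their renewal measure. For $x\geq0$, the variable $-S_{\tau_x}=x+W_x$ is the first of their partial sums to exceed $x$. So, by (F1), for $q>0$,
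\[
\E W_x^q=\int_{[0,x]}\E\big((y+\chi-x)^q;\,y>x-\chi\big)\,U^-(dy)
\leq c\,\E\big(\chi^q(1+(\chi\wedge x))\big).
\]
The choices $q=\beta$ and $q=1+\beta$ give the first two bounds in \eqref{over}. The third follows from
\[
\max\{x,\E\chi\}\leq V(x)=x+\E W_x\leq x+1+\E W_x^{1+\beta}.
\]

Finally, the conditional mean of $X_1-S_{\tau_x}$ given $X_1$ equals $V(x+X_1)\one_{\{x+X_1\geq0\}}$, which is integrable by \eqref{over}. Since $\E X_1=0$, this proves \eqref{harm}.
\end{proof}

For $x\geq0$, the order of magnitude of the main term is
\[
p_n(x)=\frac{1+x}{\sqrt n+x}.
\]
Inequality \eqref{harris} below is due to Denisov, Sakhanenko and Wachtel \cite[Lemma 25]{DSW}, and is put to the same use in \cite{DTW26}.

\begin{lemma}\label{lem-tail}
For all $x\geq0$ and $n\geq1$,
\[
\E(\tau_x\wedge n)\leq c\,n\,p_n(x)\qquad\text{and}\qquad \P(\tau_x\geq n/2)\leq c\,p_n(x).
\]
\end{lemma}

\begin{proof}
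Let $k\geq1$. Both $\one_{\{\tau_x>k\}}$ and $(x+S_k)^+$ are non-decreasing in $X_1,\ldots,X_k$. By (F3) and optional stopping,
\begin{equation}\label{harris}
\P(\tau_x>k)\,\E(x+S_k)^+\leq\E(x+S_k;\tau_x>k)=x+\E(W_x;\tau_x\leq k)\leq V(x).
\end{equation}
We have $\E(x+S_k)^+\geq\max\{x,\E S_k^+\}$, and $\E S_k^+\geq c^{-1}\sqrt k$ by the central limit theorem. Hence $\P(\tau_x>k)\leq cp_k(x)\leq cp_n(x)\sqrt{n/k}$ for $1\leq k\leq n$. Also $\P(\tau_x>0)=1\leq np_n(x)$. Summing over $0\leq k<n$ gives the first bound, and Markov's inequality gives the second.
\end{proof}

\section{Proofs for non-negative starting points}

With $b$ as in \eqref{def-g}, write $Q_n(x)=\P(x+S_n\leq b,\ \tau_x>n)$.

\begin{proposition}\label{prop-pos}
For all $x\geq0$ and $n\geq1$,
\[
|Q_n(x)-V(x)G(n,x)|\leq c\,p_n(x)\,n^{-\rho}.
\]
\end{proposition}

\begin{proof}
Abbreviate $Z_k=x+S_k$, $\tau=\tau_x$, $W=W_x=-Z_\tau$ and $p=p_n(x)$. We smooth $f$ at the scale $h=n^{1/(2(1+\beta))}\in[1,\sqrt n]$, chosen so that
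\[
h^{-\beta}=h/\sqrt n=n^{-\rho},
\]
and we set $T=n+h^2$. Recall that $Q_n(x)=\E(f(Z_n);\tau>n)$, $g(t,z)=zG(t,z)$ and $V(x)=x-\E Z_\tau$. These give the identity
\[
Q_n(x)-V(x)G(n,x)=J_1+J_2+J_3+J_4,
\]
where
\begin{align*}
J_1&=\E\big(f(Z_n)-g(h^2,Z_n);\,\tau>n\big),\\
J_2&=\E\,g\big(T-(\tau\wedge n),Z_{\tau\wedge n}\big)-g(T,x),\\
J_3&=\E D,\qquad D=Z_\tau\big(G(T,x)-G(T-\tau,Z_\tau)\one_{\{\tau\leq n\}}\big),\\
J_4&=V(x)\big(G(T,x)-G(n,x)\big).
\end{align*}
We show that each term is at most $cpn^{-\rho}$ in absolute value.

\smallskip
\emph{Bound of $J_1$.}
Apply the Markov property at time $\lfloor n/2\rfloor$ and ignore the killing after that time. By (F4) and Lemma \ref{lem-tail}, for every interval $I$,
\[
\P(Z_n\in I,\tau>n)\leq c\,\P(\tau\geq n/2)\frac{1+|I|}{\sqrt n}\leq cp\,\frac{1+|I|}{\sqrt n}.
\]
Now $J_1=\E(f(Z_n)-f(Z_n+hN);\tau>n)$. The integrand is bounded by $2$, and vanishes unless $Z_n$ lies within distance $h|N|$ of one of the points $0,b,-b$. Conditioning on $N$, we obtain $|J_1|\leq cp\,\E(1+h|N|)/\sqrt n\leq cph/\sqrt n$.

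\smallskip
\emph{Bound of $J_2$.}
Telescoping and applying \eqref{one-step} with $t=T-k-1$ and $z=Z_k$, we get
\[
|J_2|=\Big|\sum_{k=0}^{n-1}\E\big(g(T-k-1,Z_{k+1})-g(T-k,Z_k);\,\tau>k\big)\Big|
\leq c\sum_{k=0}^{n-1}\frac{\P(\tau>k)}{(T-k-1)^{1+\beta/2}}.
\]
The sequence $\P(\tau>k)$ is non-increasing, while $(T-k-1)^{-1-\beta/2}$ is increasing. By Chebyshev's sum inequality and Lemma \ref{lem-tail},
\[
|J_2|\leq c\,\frac{\E(\tau\wedge n)}{n}\sum_{j\geq0}(h^2+j)^{-1-\beta/2}\leq cph^{-\beta}.
\]

\smallskip
\emph{Bound of $J_3$.}
We claim that
\begin{equation}\label{key}
|D|\leq c\Big(\frac Wh\Big)^{\beta}\kappa,\qquad\text{where}\quad
\kappa=\frac{\tau\wedge n}{n}+\frac{W+x}{\sqrt n+x}.
\end{equation}
If $\kappa\leq\frac12$, then $\tau\leq n/2$ and $2W+x\leq\sqrt n$. Since $|Z_\tau-x|=W+x$, the bound \eqref{G-lip} gives
\[
|D|\leq c\frac{W}{\sqrt n}\Big(\frac\tau n+\frac{W+x}{\sqrt n}\Big)
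\leq c\frac{W}{\sqrt n}\,\kappa\leq c\frac{W}{h+W}\,\kappa .
\]
If $\kappa>\frac12$, we bound the two terms of $D$ separately by \eqref{G-bounds}, noting that $T-\tau\geq h^2$ when $\tau\leq n$:
\[
|D|\leq\frac{cW}{\sqrt n+x}+\frac{cW}{h+W}
=\frac{cW}{h+W}\Big(\frac{h+W}{\sqrt n+x}+1\Big)
\leq\frac{cW}{h+W}(\kappa+2)\leq c\frac{W}{h+W}\,\kappa .
\]
As $W/(h+W)\leq1\wedge(W/h)\leq(W/h)^\beta$, this proves \eqref{key}.

On $\{\tau>k\}$ the walk restarts from $Z_k\geq0$, so \eqref{over} yields $\E(W^\beta;\tau>k)\leq c\,\P(\tau>k)$. Summing over $0\leq k<n$ gives $\E(W^\beta(\tau\wedge n))\leq c\,\E(\tau\wedge n)\leq cnp$. Also by \eqref{over}, $\E(W^\beta(W+x))\leq c(1+x)$. Therefore $\E(W^\beta\kappa)\leq cp$, and $|J_3|\leq cph^{-\beta}$.

\smallskip
\emph{Bound of $J_4$.}
By the second bound in \eqref{G-bounds} and by \eqref{over},
\[
|J_4|\leq\frac{cV(x)\,h^2}{n(\sqrt n+x)}\leq cp\,\frac{h}{\sqrt n}. \qedhere
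\]
\end{proof}

\section{Proof of the conditioned central limit theorem}

\subsection{The case of negative starting points}
A walk started below zero survives only if its first step takes it to $[0,\infty)$, where Proposition \ref{prop-pos} applies.

\begin{lemma}\label{lem-neg}
For all $x<0$ and $n\geq1$,
\[
|Q_n(x)-V(x)G(n,x)|\leq c\,\frac{V(x)}{\sqrt n+|x|}\,n^{-\rho}+\frac{c}{\sqrt n}\,n^{-(1+\delta)/4}.
\]
\end{lemma}

\begin{proof}
For $n=1$ the left-hand side is bounded, by \eqref{G-bounds} and Lemma \ref{lem-over}. Let $n\geq2$ and $Y=x+X_1$. By the Markov property and \eqref{harm},
\[
Q_n(x)-V(x)G(n,x)=\E(\Delta;\,Y\geq0),\qquad \Delta=Q_{n-1}(Y)-V(Y)G(n,x).
\]
On $\{Y\geq0\}$, both $Y$ and $|x|$ are at most $X_1$.

If $Y\geq0$ and $X_1\leq n^{1/4}$, then Proposition \ref{prop-pos}, \eqref{over} and \eqref{G-lip} give
\[
|\Delta|\leq c\frac{V(Y)}{\sqrt n}\,n^{-\rho}+V(Y)\,|G(n-1,Y)-G(n,x)|
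\leq c\frac{V(Y)}{\sqrt n}\big(n^{-\rho}+n^{-1/4}\big).
\]
Here $\rho\leq\frac14$ and $|x|\leq\sqrt n$. By \eqref{harm}, this event thus contributes at most $cV(x)n^{-\rho}/(\sqrt n+|x|)$.

If $Y\geq0$ and $X_1>n^{1/4}$, then Lemma \ref{lem-tail}, \eqref{over} and \eqref{G-bounds} give $|\Delta|\leq c(1+Y)/\sqrt n\leq cX_1/\sqrt n$. It remains to observe that
\[
\E(X_1;\,X_1>n^{1/4})\leq n^{-(1+\delta)/4}\,\E|X_1|^{2+\delta}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{th-tau} and \ref{th-joint}}
Take $b=u\sqrt n$, so that $Q_n(x)$ is the probability in Theorem \ref{th-joint}. By \eqref{def-g}, and by continuity at $x=0$,
\[
G(n,x)=\frac1x\int_0^u\psi\Big(\frac{x}{\sqrt n},y\Big)dy
=\frac{1}{\sqrt n}\,L\Big(\frac{x}{\sqrt n}\Big)\int_0^u\ell_H\Big(\frac{x}{\sqrt n},y\Big)dy .
\]
Hence $V(x)G(n,x)$ is the main term of that theorem. By \eqref{L-size},
\[
\frac{V(x)}{\sqrt n+|x|}\leq \frac{c}{\sqrt n}\,V(x)L\Big(\frac{x}{\sqrt n}\Big),
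\]
and for $x\geq0$ we have $p_n(x)\leq cV(x)/(\sqrt n+x)$ by \eqref{over}. Theorem \ref{th-joint} now follows from Proposition \ref{prop-pos} when $x\geq0$, and from Lemma \ref{lem-neg} when $x<0$. Taking $u=\infty$ gives Theorem \ref{th-tau}. \qed

\end{document}
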